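\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\acc}{acc}

\title{Machine learning of percolating clusters: a sharp trade-off between receptive field and pooled information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recognizing a spanning cluster is a basic test of whether machine learning captures the physics of a phase transition. Numerical studies have found that convolutional networks fail this test and classify percolation states by their density instead. In this work, we establish the limits of all networks that compute features of radius $r$ on an $L\times L$ lattice and pool them into $k$ bits, whatever their depth, weights or training. We prove that (a) at every density, no such network beats the density rule by more than $C\sqrt{k}\,(r/L)^\gamma$ for some $\gamma>0$, (b) at the threshold, $k$ of order $(L/r)^2$ is necessary and sufficient for high accuracy, and (c) on the triangular lattice, the accuracy at the threshold falls to chance whenever $k\ll (L/r)^2$. For shared features of unlimited number and precision, the best accuracy on that lattice jumps from $1/2$ to $1$ at a window area of $2\log_2L$ pixels.
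\end{abstract}

\section{Introduction}

Neural networks are now routinely used to tell phases of matter apart from raw configurations \cite{CM}. A high accuracy, however, does not show that a network has found the property that defines the phase. Percolation is well suited to examining this point. Its defining property, the presence of a spanning cluster, is global, while the easily measured occupation density predicts it well away from the threshold $p_c$.

Supervised \emph{machine learning} (ML) separates the two phases of percolation \cite{Zhang}. Bayo \emph{et al.} \cite{Review,Bayo} then observed that a convolutional neural network (CNN) trained on spanning labels behaves like a threshold on the density. It misclassified on average $2282.5$ of $31000$ test states, against $2280$ for the density rule. They suggested that the locality of the filters is responsible. A similar failure has recently been reported for hyperuniform materials \cite{Falk}. Such findings concern particular trained networks. They leave open whether more channels, a stronger classifier after the pooling layer, or better training would succeed.

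Among \emph{rigorous} results, Minsky and Papert \cite{MP} showed that perceptrons with local features cannot decide connectedness, and Loukas \cite{Loukas} obtained depth--width bounds for graph networks. Both concern worst-case inputs. For random critical states, crossing is noise sensitive and hence asymptotically uncorrelated with weighted majorities \cite{BKS,SS}, and the exact scale of this sensitivity is known \cite{GPS,TV}. Closest to the present work, Galicza and Pete \cite{GP} proved for bond percolation that no fixed set of $o(L^2)$ bonds predicts the crossing. These results do not cover a general pooled network, which reads every pixel and may itself be as noise sensitive as a parity.

Here, we treat all networks with local features and a finite pooling layer. Theorem~\ref{thm:density} shows that the density rule is asymptotically optimal among them, including in the fixed-density ensemble of Refs.~\cite{Review,Bayo}. Theorem~\ref{thm:capacity} determines, up to constant factors, how large the pooling layer must be for a network to recognize spanning with high accuracy. Both lower bounds rest on one observation. A finite fraction of the lattice is enclosed by circuits and is irrelevant for spanning. A local feature cannot tell whether it lies in that part, so the irrelevant part feeds noise into the pool and hides the rest.

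\section{A short account of pooled networks and planar percolation}

\subsection{Networks with pooling}

A state is $\psi\in\{0,1\}^\Lambda$ with $\Lambda=\{1,\dots,L\}^2$. Distances are taken in the maximum norm. For an integer $1\le r\le L$ and $k\ge1$, an \emph{$(r,k)$-network} is a function
\begin{equation}
g(\psi)=h\Big(\bigoplus_{x\in\Lambda}\varphi_x(\psi)\Big).
\end{equation}
Each feature $\varphi_x$ depends only on the sites within distance $r$ of $x$ and takes values in a set $M$ with $|M|\le2^k$. The pooling operation $\oplus$ on $M$ is associative and commutative and has a neutral element. The features and the head $h:M\to[0,1]$ are otherwise arbitrary.

For a CNN whose last convolutional layer has $n_c$ channels of $n_b$-bit fixed-point numbers, global max pooling gives $k=n_cn_b$ and exact average pooling gives $k\le n_c(n_b+2\log_2L)$. Since $\varphi_x$ may depend on $x$, strides, padding, positional encodings and a dense layer acting on the flattened feature map are included. We note that freezing some of the input sites turns an $(r,k)$-network into another one.

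Let $f(\psi)=1$ if an occupied path in $\Lambda$ joins the left and right sides, and $f(\psi)=0$ otherwise. Write $P=\E f$ and $Q=1-P$. Reading $g$ as the probability of answering ``spanning'', the accuracy is
\begin{equation}
\acc(g)=1-\E|f-g|=P\,\E g+Q\,(1-\E g)+2\Cov(f,g)\le\max(P,Q)+2\Cov(f,g).
\label{eq:acc}
\end{equation}

\subsection{The percolation model and its known estimates}

Unless stated otherwise, sites are occupied independently with probability $p$, and $\psi$ is extended in this way to $\mathbb Z^2$. On the \emph{square} lattice, occupied paths use four neighbors and vacant paths use eight. On the \emph{triangular} lattice, both use six, obtained by adding one diagonal direction. Statements apply to both lattices unless one is named. The positive constants $c,C,\eta$ may change from line to line and never depend on $p,L,r,k$ or the network.

Let $\pi(a,b)$ be the probability at $p_c$ that a square annulus of radii $a<b$ is crossed by two distinct occupied clusters of that annulus. This is the alternating four-arm event. We set $\pi(a,b)=1$ for $a\ge b$, $\pi(b)=\pi(1,b)$ and $I_L=L^2\pi(L)$. A site is \emph{pivotal} if flipping it changes $f$. We use the following published facts about $p=p_c$.
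\begin{itemize}
\item[(F1)] An annulus of fixed aspect ratio contains an occupied circuit with probability at least $c$, and likewise a vacant one. Hence a path of either type joins radii $a$ and $b$ with probability at most $C(a/b)^\eta$. By the BK inequality, the number of disjoint crossings of an annulus of fixed aspect ratio has an exponential tail \cite{Books}.
\item[(F2)] For $a\le b\le b'$ one has $\pi(a,b)\pi(b,b')\asymp\pi(a,b')$ and $\pi(a,b)\ge c(a/b)^{2-\eta}$. A site at distance at least $L/4$ from the boundary of $\Lambda$ is pivotal with probability at least $c\pi(L)$ \cite{Kesten,KSZ,Nolin}.
\item[(F3)] A half-annulus of radii $a<b$ is crossed by both an occupied and a vacant path with probability at most $Ca/b$ \cite{Nolin}.
\item[(F4)] Let $\mathcal T_t$ denote averaging over a resampling of each site with probability $1-e^{-t}$. On the triangular lattice, $\Var(\mathcal T_tf)\to0$ when $L\to\infty$ and $tI_L\to\infty$. This is Corollary~1.2 of Ref.~\cite{GPS}, in its extension there to general quadrilaterals.
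\end{itemize}
Facts (F1)--(F3) do not rely on conformal invariance and hold on both lattices; see the discussion of other lattices in Ref.~\cite{Nolin}. Fact (F4) is used only for Theorem~\ref{thm:capacity}(b) and its corollary.

By (F2), rescaling a radius by a bounded factor changes $\pi$ by a bounded factor, and
\begin{equation}
\sum_{\ell\le u}\ell\,\pi(\ell)\le C(u/v)^\eta\,v^2\pi(v),\qquad u\le v.
\label{eq:sum}
\end{equation}
Let $W$ count the sites of a box of side $O(u)$ that have four arms to distance $u$. Two sites at distance $\ell$ are both counted with probability at most $C\pi(\ell/3)^2\pi(2\ell,u)\le C\pi(\ell)\pi(u)$. Thus Eq.~\eqref{eq:sum} gives the familiar bound
\begin{equation}
\|W\|_2\le Cu^2\pi(u).
\label{eq:second}
\end{equation}

\section{Hiding one cell behind many others}

We divide $\mathbb Z^2$ into square \emph{cells} of side $s=2r+1$. The \emph{patch} of a cell is the $3\times3$ array of cells centered on it, and its \emph{tile} is the $5\times5$ array. Its \emph{frame} is the patch without the cell, and its \emph{ring} is the tile without the patch. Reducing the cell coordinates modulo $5$ gives $25$ \emph{classes}, and the tiles of each class partition the plane. We write $\E_i$ for the average over the sites of cell $i$.

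Fix a class. For a cell $j$ in it, let $V_j$ be the pooled value of the features $\varphi_x$ with $x$ within distance $r$ of the cell. No other feature depends on cell $j$, and $V_j$ depends only on its patch. For a set $S$ of cells in the class, let $V_S=\bigoplus_{j\in S}V_j$.

With the frames held fixed, define $d_i(S)$ as the total variation distance between the law of $V_{S\cup\{i\}}$ given the content of cell $i$ and its law without this information. Thus $d_i(S)$ is a function of patch $i$ and of the frames of $S\setminus\{i\}$. It cannot increase when a cell is added to $S$, since both laws are then convolved with the same law.

\begin{lemma}\label{lem:mask}
Let $\mathcal C$ be a finite set of cells in one class. Let $S\subset\mathcal C$ be determined by the rings of that class and by auxiliary independent randomness, and suppose that it contains each cell of $\mathcal C$ independently with probability $\sigma$. For $i\in\mathcal C$, let $\mathcal G_i$ be generated by the auxiliary randomness and all sites outside the cells of $S\setminus\{i\}$. Then
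\begin{equation}
\big|\E[g-\E_ig\mid\mathcal G_i]\big|\le d_i(S),\qquad
\sum_{i\in\mathcal C}\E\,d_i(S)^2\le k/\sigma .
\label{eq:mask}
\end{equation}
\end{lemma}

\begin{proof}
Given $S$ and the frames, the cells of the class remain independent with their original laws. By commutativity, $g=h(V_{S\cup\{i\}}\oplus V')$, where $V'$ does not depend on the cells of $S\cup\{i\}$. The first bound follows because $0\le h\le1$.

For the second, fix $S$ and the frames. Mutual information $\mathcal I$ is superadditive over independent inputs \cite{CT}, so
\[
\sum_{i\in S}\mathcal I(\text{cell }i;V_S)\le\mathcal I(\text{cells of }S;V_S)\le k\ln2 .
\]
Pinsker's inequality then gives $\E\sum_{i\in S}d_i(S)^2\le k$. Finally, the event $\{i\in S\}$ has probability $\sigma$ and is independent of $d_i(S)$.
\end{proof}

Related entropy inequalities underlie Ref.~\cite{GP}. What is specific to pooling is that the cells of $S$ can be averaged out while everything else is known. We shall choose them to be irrelevant for spanning.

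For $p\le p_c$ we call the occupied sites \emph{active}, and for $p>p_c$ the vacant ones. A cell is \emph{shielded} if its ring contains a circuit of inactive sites around the patch. No active path can cross such a circuit. By (F1) and monotonicity in $p$, the cells of one class are shielded independently with probability at least $c$, for every $p$.

\section{Predicting spanning from the density alone}

We first show that a network with a small pooling layer cannot improve on the density rule, however close $p$ is to $p_c$.

\begin{theorem}\label{thm:density}
There are $\gamma,C>0$ such that, for every $L$, every $p$ and every $(r,k)$-network,
\[
|\Cov(f,g)|\le C\sqrt k\,(r/L)^\gamma .
\]
The same bound holds for uniformly random states with exactly $N$ occupied sites, for every $N$, if $k$ is replaced by $k+\log_2(L^2+1)$. Both statements remain true if $f$ indicates spanning in at least one of the two directions.
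\end{theorem}

\subsection{Proof for independently occupied sites}

As in Refs.~\cite{BKS,SS}, we determine $f$ by an exploration that visits few cells. Let $m=\lfloor L/s\rfloor$, which we may assume to be large, and $w=\lfloor\sqrt m\rfloor$.

\paragraph{The exploration.}
A \emph{cross} is the union of a vertical and a horizontal strip, each $2w+1$ cells wide. Its \emph{axes} are the two central lines of sites. Choose at least $cw$ crosses $X_1,X_2,\dots$ with disjoint vertical strips in the left half of $\Lambda$ and disjoint horizontal strips in the lower half. A nonempty set of sites is contained in at most two crosses, so the orthogonal Fourier--Walsh expansion gives
\begin{equation}
\sum_j\Var\E[g\mid\psi|_{X_j}]\le2\Var\E[g\mid\psi|_{\cup_jX_j}]\le2 .
\label{eq:cross}
\end{equation}
We fix a cross $X$ whose term is at most $C/w$.

First reveal $X$. Then reveal, one at a time, any cell adjacent to a site that is joined to the axes by a revealed active path in $\Lambda$. Every active crossing of $\Lambda$ meets the axes. Moreover, an occupied crossing in one direction exists exactly when there is no vacant crossing in the other. The final information $\mathcal F$ therefore determines $f$ under either definition of spanning, and
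\[
|\Cov(f,g)|^2\le\Var\E[g\mid\mathcal F].
\]
A cell $i$ outside $X$ is revealed only on the event $R_i$ that an active path outside its patch joins a neighbor of the patch to the axes. This event is independent of patch $i$, and $\Prob(R_i)\le Cw^{-\eta}$ by (F1). A shielded cell outside $X$ is never revealed.

In each class, let $\mathcal C$ consist of the cells outside $X$ that meet $\Lambda$, and let $S$ be the shielded ones. The information $\mathcal F_t$ after $t$ steps is then contained in $\mathcal G_i$. If step $t$ reveals cell $i$, the martingale $\E[g\mid\mathcal F_t]$ changes by $\E[g-\E_ig\mid\mathcal F_t]$. By Lemma~\ref{lem:mask}, the square of this change is at most $\E[d_i(S)^2\mid\mathcal F_t]$. Summing the orthogonal increments, we obtain
\begin{equation}
\Var\E[g\mid\mathcal F]\le\frac Cw+\sum_i\E\big[d_i(S)^2\,\one_{R_i}\big],
\label{eq:mart}
\end{equation}
where $S$ always refers to the class of $i$.

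\paragraph{Decoupling.}
It remains to deal with the dependence between $d_i(S)$ and $R_i$. Split $S$ into $S_1,\dots,S_J$ by independent uniform labels, with $J=\lceil3\log_2m\rceil$. Put $D_i=\E[d_i(S_1)^2\mid\text{patch }i]$. Lemma~\ref{lem:mask} gives $\sum_i\E D_i\le CkJ$.

Condition on patch $i$, and say that trial $a$ succeeds if $d_i(S_a)^2\le2D_i$. By Markov's inequality, each trial fails with probability at most $1/2$. We claim that all of them fail with probability at most $2^{-J}$.

To see this, take the cells $j\ne i$ one at a time, and give each trial its own independent copy of the shield, label and frame of $j$. Hold all other variables fixed. If some trial succeeds without $j$, it also succeeds with $j$, and the probability that all fail stays zero. Otherwise, let $q_a$ be the probability that $j$ makes trial $a$ succeed. These events are disjoint before the replacement and independent after it. The probability that all trials fail thus changes from $1-\sum_aq_a$ to $\prod_a(1-q_a)$, which is no smaller. After all replacements the trials are independent, which proves the claim.

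Since $d_i(S)\le\min_ad_i(S_a)$, we find
\[
\E\big[d_i(S)^2\,\one_{R_i}\big]\le2\,\Prob(R_i)\,\E D_i+2^{-J}.
\]
There are $O(m^2)$ cells, so the right-hand side of Eq.~\eqref{eq:mart} is at most $C/w+Ckw^{-\eta}\log m$. This is at most $Ckm^{-2\gamma}$ for a suitable $\gamma\in(0,1/2)$. \qed

\subsection{Proof for a fixed number of occupied sites}

Let $0<N<L^2$ and take independent sites with $p=N/L^2$. We append the number $K$ of occupied sites of $\Lambda$ to the pooled value, at a cost of $\log_2(L^2+1)$ bits. Then
\[
G=\big(g-\E[g\mid K=N]\big)\,\frac{\one\{K=N\}}{\Prob(K=N)}
\]
is a function of the pooled value, and $\Cov(f,G)$ equals the covariance of $f$ and $g$ in the fixed-$N$ ensemble.

By Stirling's formula, $\Prob(K=N)\ge c/\sqrt{L^2p(1-p)}$, while the number of occupied sites among any $cL^2$ or more sites takes each value with probability at most $C/\sqrt{L^2p(1-p)}$. Hence $|G|\le CL$, and averaging $G$ over at least $cL^2$ sites of $\Lambda$ leaves a function bounded by $C$.

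We now repeat the previous proof with $G$ in place of $g$. Boundedness was used twice. In Eq.~\eqref{eq:cross} the right-hand side becomes $C$, because the crosses miss a quarter of $\Lambda$. For the first bound in Eq.~\eqref{eq:mask}, divide the shielded cells of the class into $S$ and $S'$ by fair coins, and remove the cells of $S'\setminus\{i\}$ from $\mathcal G_i$ as well. Except with probability $Ce^{-cm^2}$, these cells cover $cL^2$ sites of $\Lambda$. Averaging over them first leaves a function of $V_{S\cup\{i\}}$ bounded by $C$, so the bound holds with $Cd_i(S)$.

The exceptional event adds at most $Cm^2L^2e^{-cm^2}$ to Eq.~\eqref{eq:mart}. This is $O(1/m)$ if $m\ge\log L$, and for smaller $m$ the claimed bound is trivial. \qed

\medskip
In summary, consider any test distribution that mixes fixed-density ensembles. By Eq.~\eqref{eq:acc}, the accuracy exceeds the average of $\max(P,Q)$ over the densities by at most $C\sqrt{k+\log L}\,(r/L)^\gamma$. Since $P$ increases with $N$, that average is attained by a threshold on $N$. For a fixed CNN with global pooling, $r$ is constant and $k=O(\log L)$, so the possible gain over counting sites vanishes as a power of $L$.

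\section{Counting the bits needed at the threshold}

We now ask how large the pooling layer must be for a network to recognize spanning. The answer is governed by the single parameter
\[
\kappa=k\,r^2/L^2 .
\]

\begin{theorem}\label{thm:capacity}
\leavevmode
\begin{itemize}
\item[(a)] There is $c_0>0$ such that, at $p_c$, every $(r,k)$-network with $\kappa\le c_0$ has $\acc(g)\le1-c_0$.
\item[(b)] On the triangular lattice at $p_c$, $\acc(g)\to1/2$ as $\kappa\to0$, uniformly over $L,r,k$ and all $(r,k)$-networks.
\item[(c)] For all $\delta\in(0,1)$ and $r\le L$, there is an $(r,k)$-network with $\kappa\le C/\delta$ and $\acc(g)\ge1-\delta$ at every $p$.
\end{itemize}
\end{theorem}

For (a) and (b) we show that a network with small $\kappa$ cannot tell whether the pivotal sites are occupied or vacant. Being pivotal is rare, so we must first check that it is not concentrated on states where the shields are badly placed.

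\subsection{Four-arm events when some tiles are known}

We work at $p_c$. The first lemma is Garban's multi-scale bound \cite{Garban}, proved there for bond percolation. We include a proof for sites, using the cluster count of van den Berg and Nolin \cite{BN}.

\begin{lemma}\label{lem:four}
$\pi(a,b)\le C(a/b)^{1+\eta}$ for $1\le a\le b$.
\end{lemma}

\begin{proof}
Assume that $b/a$ is large and let $B(u)$ be the centered box of radius $u$. Let $Z$ count the occupied clusters of $B(2b)$ that meet both $B(b)$ and the boundary of $B(2b)$. By (F1), $\|Z\|_2\le C$. Occupying a site of $B(b/2)$ can only merge such clusters, so $Z$ is decreasing in these sites. Using cells of side $\asymp a$, place $n\asymp(b/a)^2$ disjoint tiles in $B(b/2)$.

For tile $i$, let $Z^0\ge Z\ge Z^1$ be the values obtained by making its patch entirely vacant or entirely occupied. Let $O^0$ and $O^1$ be the events that its ring contains a vacant or an occupied circuit around the patch. Then $Z=Z^0$ on $O^0$ and $Z=Z^1$ on $O^1$. Let $\xi_i$ be $\one_{O^0}-\one_{O^1}$ minus its mean. The Harris inequality, applied inside the tile with the outside fixed, gives
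\[
\E[Z\xi_i]\ge\Prob(O^0)\,\E[Z^0-Z]+\Prob(O^1)\,\E[Z-Z^1]\ge c\,\E[Z^0-Z^1]\ge c\,\pi(a,b).
\]

Now explore the occupied clusters from the boundary of $B(2b)$, revealing a whole tile when it is first reached. Let $e_i$ indicate that tile $i$ is revealed. Then $\E e_i\le C(a/b)^\eta$, and neither $e_i$ nor $Z(1-e_i)$ depends on tile $i$. Hence $\E[Z\xi_i]=\E[Z\xi_ie_i]$. The variables $\xi_ie_i$ are orthogonal, because the one revealed later has conditional mean zero. The Cauchy--Schwarz inequality gives $cn\pi(a,b)\le C\sqrt{n(a/b)^\eta}$, which is the claim with $\eta/2$.
\end{proof}

We index the tiles of one class by $j\in\mathbb Z^2$, and let $T_j(b)$ be the union of the tiles $j'$ with $|j'-j|\le b$. Non-integer radii are rounded down. Let $A_j(a,b)$ be the four-arm event in $T_j(b)\setminus T_j(a)$, taken to be certain if $b\le a$. We write $\alpha(a,b)$ for its probability and $\alpha(b)=\alpha(0,b)\asymp\pi(s,(b+1)s)$. By Lemma~\ref{lem:four},
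\begin{equation}
\sum_{\ell\ge0}(\ell+1)\,\alpha(\ell)^2\le C .
\label{eq:harris}
\end{equation}

Estimates for two correlated copies of an arm event appear in Refs.~\cite{GPS,TV}. We need one for whole tiles on both lattices, and prove it by an induction in the spirit of Refs.~\cite{Kesten,TV}.

\begin{lemma}\label{lem:two}
There is $\rho>0$, independent of $s$, with the following property. If $U$ contains each tile independently with probability $\rho$, independently of $\psi$, then for all $b\ge0$
\[
q(b):=\E\Big[\Prob\big(A_0(0,b)\,\big|\,U,\psi|_U\big)^2\Big]\le2\,\alpha(b)^2 .
\]
\end{lemma}

\begin{proof}
The case $b=0$ is trivial, and we use induction on $b$. The quantity $q(b)$ is the probability that $A=A_0(0,b)$ holds in two states that agree on $U$ and are independent elsewhere. By Jensen's inequality, allowing only some of the tiles to be shared cannot increase such a two-state probability.

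Start with independent states, where the probability is $\alpha(b)^2$. Allow sharing on the tiles $j\ne0$ one at a time, in order of increasing $\ell=|j|$. Call tile $j$ pivotal if changing its content can change $\one_A$. Unless it is pivotal in both states, sharing it has no effect on the conditional probability of the joint event. Step $j$ therefore adds at most $\rho\,\theta_j$, where $\theta_j$ is the probability that $j$ is pivotal in both.

We use two geometric facts. First, if $j$ is pivotal, the four-arm event holds in each concentric sub-annulus that avoids tile $j$. Second, $A_j(0,u)$ holds whenever $T_j(u)$ stays clear of both boundaries of the annulus. Otherwise at most one cluster would cross $T_j(u)\setminus T_j(0)$, and every path passing through tile $j$ could be rerouted within that cluster.

Suppose that $\ell\le b/2$. Pivotality implies $A_0(0,\ell/2)$, $A_j(0,\ell/4)$ and $A_0(2\ell,b)$. These events use disjoint sets of tiles, and those of the last are not yet shared. The induction hypothesis and (F2) give
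\[
\theta_j\le q(\ell/2)\,q(\ell/4)\,\alpha(2\ell,b)^2\le C\alpha(b)^2\alpha(\ell)^2 .
\]

Suppose next that $\ell>b/2$, and put $d=b-\ell$. Pivotality implies $A_0(0,b/4)$ and $A_j(0,d/4)$. If $d<\lfloor b/8\rfloor$, it also implies that both an occupied and a vacant path cross $(T_j(b/8)\setminus T_j(d))\cap T_0(b)$. Indeed, without the occupied path, no crossing cluster reaches tile $j$. Without the vacant path, duality provides an occupied path with both ends on the outer boundary that separates tile $j$ from the inner boundary. Every occupied path from the inner boundary to tile $j$ meets it first, so tile $j$ cannot alter the number of crossing clusters.

By (F3), these two paths exist with probability at most $C(d+1)/b$, a bound that is trivial for $d\ge\lfloor b/8\rfloor$. The three regions are disjoint, so
\[
\theta_j\le Cq(b/4)\,q(d/4)\,\frac{d+1}{b}\le C\alpha(b)^2\alpha(d)^2\,\frac{d+1}b .
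\]

There are $8\ell$ tiles with $|j|=\ell$. Equation~\eqref{eq:harris} thus yields $\sum_j\theta_j\le C_1\alpha(b)^2$, with $C_1$ independent of $b$, $s$ and $\rho$. Any $\rho\le\min(1,1/C_1)$ closes the induction.
\end{proof}

\subsection{Results for networks with too few bits}

For a cell $i$, let
\[
Y_i=\sum_{x\in\text{cell }i}(\psi_x-p_c)\,\one\{x\text{ is pivotal}\}.
\]
Let $Y^\varepsilon$ be the sum of the $Y_i$ over the cells in $\Lambda$ at distance at least $\varepsilon L$ from its boundary.

\begin{lemma}\label{lem:key}
For $100s/L\le\varepsilon\le1/4$, every $(r,k)$-network satisfies
\[
|\E[gY^\varepsilon]|\le C\varepsilon^{-2}\sqrt\kappa\,I_L .
\]
\end{lemma}

\begin{proof}
It suffices to treat one class. Take $U$ from Lemma~\ref{lem:two}, and let $S$ consist of the shielded cells in $\Lambda$ whose tiles belong to $U$. Then $\sigma\ge c\rho$.

An occupied crossing of $\Lambda$ cannot enter a shielded cell. The shields of other cells in the class do not use cell $i$, so $Y_i$ is $\mathcal G_i$-measurable. Also $\E_iY_i=0$, since the pivotality of $x$ does not depend on $\psi_x$. Lemma~\ref{lem:mask} gives
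\[
|\E[gY_i]|=|\E[(g-\E_ig)Y_i]|\le\E\big[d_i(S)\,|Y_i|\big].
\]

Let $W_i$ count the sites of cell $i$ with four arms to distance $s$, and let $b=\lfloor\varepsilon L/(10s)\rfloor$. A pivotal site has four arms to the boundary of $\Lambda$, so $|Y_i|\le W_i\one_{A_i(0,b)}$. The product $d_i(S)W_i$ depends only on tile $i$, on $U$ and on $\psi|_U$, while $A_i(0,b)$ does not involve tile $i$. We may therefore replace the indicator by $H_i=\Prob(A_i(0,b)\mid U,\psi|_U)$, which is independent of $W_i$. Equation~\eqref{eq:second}, Lemma~\ref{lem:two} and (F2) then give
\[
|\E[gY_i]|\le\|d_i(S)\|_2\,\|W_i\|_2\,\|H_i\|_2\le C\|d_i(S)\|_2\,s^2\pi(\varepsilon L).
\]
By Lemma~\ref{lem:mask} and the Cauchy--Schwarz inequality, $\sum_i\|d_i(S)\|_2\le C(L/s)\sqrt k$. The claim follows from $\pi(\varepsilon L)\le C\varepsilon^{-2}\pi(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}(a)]
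Since $r/L\le\sqrt\kappa$, Lemma~\ref{lem:key} applies to $Y=Y^{1/4}$ when $\kappa$ is small. If $x$ is pivotal then $f=\psi_x$. Hence $\E[fY]$ is $p_c(1-p_c)$ times the expected number of pivotal sites in the central cells, which is at least $cI_L$ by (F2). Equation~\eqref{eq:second} with $u=L/5$ gives $\|Y\|_2\le CI_L$. Therefore
\[
cI_L\le\E[gY]+\E[(f-g)Y]\le CI_L\Big(\sqrt\kappa+\sqrt{1-\acc(g)}\Big),
\]
and $\kappa$ and $1-\acc(g)$ cannot both be small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}(b)]
We have $\mathcal T_t=e^{-t\mathcal L}$ with $\mathcal L=\sum_x(1-\E_x)$, where $\E_x$ averages over site $x$. Thus $\mathcal Lf=\sum_iY_i$, with the sum over all cells.

A pivotal site at distance $\ell$ from the complement of $\Lambda$ has four arms to distance of order $\ell$. It also has an occupied and a vacant arm that continue within a half-plane to distance $L/3$. By (F3), a site at this distance is pivotal with probability at most $C\pi(\ell)\ell/L$. There are at most $4L$ such sites, so Eq.~\eqref{eq:sum} gives
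\[
\E|\mathcal Lf-Y^\varepsilon|\le C\sum_{\ell\le2\varepsilon L}\ell\,\pi(\ell)\le C\varepsilon^\eta I_L .
\]
Choose $\varepsilon=\kappa^{1/8}$, which is admissible in Lemma~\ref{lem:key} for small $\kappa$. For some $\beta>0$, every $(r,k)$-network then satisfies
\begin{equation}
|\E[g\,\mathcal Lf]|\le C\kappa^\beta I_L .
\label{eq:gen}
\end{equation}

The function $\mathcal T_ug$ is an average of networks obtained from $g$ by freezing sites, so it satisfies Eq.~\eqref{eq:gen} as well. Using $f=\mathcal T_tf+\int_0^t\mathcal T_u\mathcal Lf\,du$ and the self-adjointness of $\mathcal T_u$, we obtain
\begin{equation}
|\Cov(f,g)|\le\sqrt{\Var(\mathcal T_tf)}+C\kappa^\beta\,tI_L .
\label{eq:final}
\end{equation}
Take $t=\kappa^{-\beta/2}/I_L$. As $\kappa\to0$ we have $L\to\infty$ and $tI_L\to\infty$, so both terms vanish, the first by (F4). On the triangular lattice $p_c=1/2$, and self-duality gives $P=Q=1/2$. Equation~\eqref{eq:acc} completes the proof.
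\end{proof}

\subsection{Results for networks with enough bits}

The matching network combines block-wise cluster labeling with random binning, a standard device of information theory \cite{CT}. Because the windows overlap, each block needs to report only $O(1)$ bits on average, however large it is.

\begin{proof}[Proof of Theorem~\ref{thm:capacity}(c)]
We may reduce $r$ by a bounded factor, and for bounded $r$ we may pool the whole state with $k=L^2$. So assume $3\le r\le L/4$, and regard the sites outside $\Lambda$ as vacant. Cover $\Lambda$ by a grid of blocks $B$ of side $\lfloor r/3\rfloor$, and let $B^*$ be the $3\times3$ array of blocks centered on $B$. Call an occupied cluster of $B^*$ \emph{long} if it meets both $B$ and the boundary of $B^*$. Let $n_B$ be the number of long clusters, listed in a fixed order.

We have $\E n_B^2\le C$ for all $p$. For $p\le p_c$, the long clusters give disjoint occupied crossings of $B^*\setminus B$, and (F1) applies by monotonicity. For $p>p_c$, any $n\ge2$ long clusters divide $B^*\setminus B$ into $n$ sectors, each with a vacant crossing. All but at most two of these sectors lie inside $\Lambda$, and (F1) applies again.

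The \emph{message} of $B$ consists of $n_B$, of marks showing which long clusters touch the left or right side of $\Lambda$, and, for each of the eight neighboring blocks $B'$, of the $n_B\times n_{B'}$ table showing which long clusters intersect. It depends only on sites within distance $r$ of any chosen site of $B\cap\Lambda$.

The messages determine $f$. A chain of intersecting long clusters from the left side to the right contains a spanning path. Conversely, each site of a spanning path lies in a long cluster of its own block, because the path is not contained in $B^*$. The clusters of consecutive sites coincide or intersect, so they form such a chain.

Encode the list of messages by writing all the $n_B$ in unary, followed by the marks and tables. The expected length is at most $C(L/r)^2$. With probability at least $1-\delta$, the length is therefore at most $\lambda=\lceil C(L/r)^2/\delta\rceil$. There are fewer than $2^{\lambda+1}$ such lists.

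Set $k=2\lambda+2$. Assign to each pair of a block and a possible message an independent uniform residue modulo $2^k$, and pool by addition. Two distinct lists have the same sum with probability $2^{-k}$. By a union bound, some assignment separates all lists of length at most $\lambda$. With this assignment, the head recovers the list and outputs $f$.
\end{proof}

\subsection{Results for shared features of unlimited precision}

Suppose that one feature map is applied to every $s\times s$ window, $s=2r+1$, and that the outputs are pooled without regard to position. We now place no limit on the number of channels or on their precision.

\begin{corollary}
Fix $\delta>0$. On the triangular lattice at $p_c$, as $L\to\infty$, the best accuracy of such networks tends to $1/2$ if $s^2\le(2-\delta)\log_2L$, and to $1$ if $s^2\ge(2+\delta)\log_2L$.
\end{corollary}

\begin{proof}
These networks are exactly the functions of the histogram of window patterns. Including padded windows, there are at most $s^22^{s^2}$ patterns, so the histogram is a pooled value with $k\le s^22^{s^2}\log_2(L^2+1)$. In the first regime $\kappa\to0$, and Theorem~\ref{thm:capacity}(b) applies. In the second, Theorem~1.1 of Ding and Liu \cite{DL} states that the histogram of a uniformly random binary image determines the whole image with probability tending to one.
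\end{proof}

Ding and Liu also showed that the image cannot be recovered exactly in the first regime. The corollary adds that even the single bit $f$ cannot be guessed there.

\section{Conclusions and Outlook}

The reliance on density observed in Refs.~\cite{Review,Bayo} is asymptotically the best that any fixed CNN with finite precision and global pooling can do. No choice of weights, head or training removes it. Locality alone is not the obstacle, since local features suffice once enough of their output is kept. The relevant resource is the product of the receptive area $r^2$ and the number $k$ of pooled bits. High accuracy at the threshold is possible exactly when this product is of the order of the system area $L^2$ or larger. Since concatenation is a form of pooling, the lower bound also applies to the complete feature map of each intermediate layer.

The results are asymptotic, and we have not evaluated their constants. They give no numerical bound for the \textsc{ResNet18} experiments at $L=100$, where the nominal receptive field already exceeds the lattice. Theorem~\ref{thm:capacity} concerns left--right spanning with independent sites. The network in its part (c) uses position-dependent features, and we do not claim that training would find it.

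One gap remains on the square lattice. There we have shown that the advantage over the density rule vanishes for $k\ll(L/r)^{2\gamma}$, and that a finite error rate persists at $p_c$ up to $k=c_0(L/r)^2$. Equation~\eqref{eq:final} holds on both lattices, so a proof of (F4) for square-lattice site percolation would show that the advantage at $p_c$ vanishes throughout $k\ll(L/r)^2$. It would also be interesting to find the corresponding law in three dimensions, where the planar estimates used here are not available.

\end{document}
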